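\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{comm}{Comment}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\epsilon}
\newcommand{\uG}{\underline G}

\title{Fisher-KPP equations with tame recurrent dependence: principal eigenvalues and spreading in almost periodic and quasicrystalline media}
\author{Claude}
\date{Autonomous unpublished manuscript}

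\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study Fisher-KPP equations on $\R^N$ with nonlocal or random dispersal whose linear growth rate is recurrent in space-time and tame, that is, has no independent sequence of translates. This class contains all almost periodic media and the standard quasicrystals, including every Penrose tiling. We prove that the generalized principal eigenvalues coincide with the top Lyapunov exponent, that their sign decides uniform persistence, and that solutions spread according to the Freidlin-G\"artner formula, uniformly in the initial time and location. The almost periodic case answers, on $\R^N$, two questions of Onyido and Shen. Tameness cannot be dropped: we construct a uniquely ergodic, almost automorphic medium with no spreading speed. We also solve the inverse problem. For any fixed dispersal operator, the possible spreading sets are exactly the convex bodies.

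\section{Introduction}

This paper concerns the persistence and the spread of solutions of
\begin{equation}\label{main}
\partial_tu=\cA u+uf(t,x,u),\qquad x\in\R^N,
\end{equation}
where $\cA$ is either the nonlocal dispersal operator $\cA u(x)=\int_{\R^N}\kappa(y-x)u(y)\,dy$ or the Laplacian. The following hypotheses are in force throughout.

\medskip
\noindent{\bf (H1)} {\it $\kappa\ge0$ is continuous, $\kappa(0)>0$, $\int\kappa=1$, and $\int\kappa(x)e^{\mu|x|}dx<\infty$ for some $\mu>0$.}

\medskip
\noindent{\bf (H2)} {\it $f$ and $f_u$ are bounded and uniformly continuous on $\R\times\R^N\times[0,M]$ for every $M$. Moreover, $\sup_{t,x}f_u(t,x,u)<0$ for each $u\ge0$, and $f(\cdot,\cdot,u)<-1$ for large $u$.}
\medskip

The kernel need not be symmetric or compactly supported. The model case is $f=a(t,x)-u$.

For such a population model one wants to know whether the species persists and, if so, which region it occupies at a large time. In periodic media both questions are answered by principal eigenvalues. This goes back to G\"artner and Freidlin \cite{GF} for random dispersal; see \cite{RSZ,SZ} for nonlocal dispersal and \cite{ADR} for the geometry of the nonlocal spreading set in homogeneous media. For random dispersal, Berestycki and Nadin \cite{BN} bounded the invaded region by two generalized principal eigenvalues. They showed that the bounds agree in almost periodic media (see also \cite{LS}) and in time independent, uniquely ergodic media on the line. For nonlocal dispersal, Liang and Zhou \cite{LZ} treated time independent almost periodic media on the line. In stationary ergodic media, homogenization and shape theorems are known for almost every realization under various assumptions \cite{KV,ZZ}.

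Onyido and Shen \cite{OS1,OS2} studied nonlocal dispersal with almost periodic dependence on both $t$ and $x$. They proved that a strictly positive bounded entire solution exists exactly when a generalized principal eigenvalue $\lambda_{PE}$ is positive. They left open whether $\lambda_{PE}$ equals the top Lyapunov exponent \cite[Remark 1.1]{OS2}, and how fast a localized or front-like population spreads \cite[Comment 1.5]{OS2}.

Our objective is to settle these questions on $\R^N$ for a class of media that is much larger than the almost periodic one. A habitat made of finitely many kinds of patches in an ordered but aperiodic arrangement, such as a Penrose tiling, is in general not almost periodic. Every large translation changes some patches, and the lineages that carry the population might use precisely those patches. Even for the graph distance on cut-and-project tilings, the survey \cite{HS} reports limit shapes only for special windows. We show that a combinatorial condition on the medium, tameness, removes this difficulty.

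\subsection{Tame media and principal spectral theory}

Let $X=C^b_{\rm unif}(\R^N)$ and $\cX=C^b_{\rm unif}(\R^{1+N})$, with the supremum norm. We write $z=(t,x)$ and $\sigma_ha=a(\cdot+h)$. The {\it hull} $\Omega$ of $a\in\cX$ is the closure of $\{\sigma_ha\}$ under locally uniform convergence. It is compact and metrizable.

\begin{definition}
Let $a\in\cX$.
\begin{itemize}
\item[(1)] $a$ is {\it recurrent} if $\{h:\sup_{|z|\le R}|a(z+h)-a(z)|<\e\}$ is relatively dense in $\R^{1+N}$ for all $\e,R>0$.
\item[(2)] An infinite sequence $(\sigma_{h_i}a)$ is {\it independent} if there are $\alpha<\beta$ such that, for any disjoint finite sets $I,J$ of indices, some $z$ satisfies
$$a(z+h_i)<\alpha\quad(i\in I),\qquad a(z+h_j)>\beta\quad(j\in J).$$
The function $a$ is {\it tame} if it has no independent sequence of translates.
\end{itemize}
\end{definition}

Tameness comes from Rosenthal's $\ell^1$ theorem \cite{Ro} and is a standard notion in topological dynamics \cite{FGJO,Gl,KL}. Our hypothesis on the medium is

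\medskip
\noindent{\bf (H3)} {\it $a(t,x):=f(t,x,0)$ is recurrent and tame.}
\medskip

To describe the main examples, take a lattice $\Gamma\subset\R^d\times\R^l$, a function $\varphi\in C_c(\R^d)$, and a bounded semialgebraic {\it window} $O\subset\R^l$, such as a polytope or a ball, with $y'\notin\partial O$ for all $(y,y')\in\Gamma$. The function
\begin{equation}\label{cut}
g(z)=\sum_{(y,y')\in\Gamma,\ y'\in O}\varphi(z-y)
\end{equation}
places a patch $\varphi$ at each point of a cut-and-project set. Let $\mathcal Q\subset\cX$ be the closed algebra generated by the Bohr almost periodic functions and the functions $g\circ\ell$, with $g$ as in \eqref{cut} and $\ell:\R^{1+N}\to\R^d$ linear. Every function in the hull of an element of $\mathcal Q$ satisfies (H3), by Proposition \ref{examples}. By de Bruijn's construction \cite{dB}, this covers the media obtained from any rhombic Penrose tiling by attaching a fixed patch to each type of tile. These may also be modulated almost periodically in time and space.

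Define $m(p)$ by $\cA e^{-p\cdot x}=m(p)e^{-p\cdot x}$, so that $m(p)=\int\kappa(y)e^{-p\cdot y}dy$ or $m(p)=|p|^2$. Put $m_0=m(0)$. The interior $\cP$ of $\{m<\infty\}$ is a convex neighborhood of $0$. For $p\in\cP$ and $a\in\cX$, let
$$L_p\phi=-\partial_t\phi+e^{p\cdot x}\cA(e^{-p\cdot x}\phi)+a\phi,$$
and let $\Psi_p(t,s)$ be the solution operator of $L_pu=0$ on $X$.

\begin{definition}
The {\it top Lyapunov exponent} and the {\it generalized principal eigenvalues} are
\begin{align*}
\lambda(p)&=\limsup_{t-s\to\infty}\frac{\ln\|\Psi_p(t,s)\|}{t-s},\\
\lambda_{PE}(p)&=\sup\{\lambda:\ \exists\,\phi\in\cX,\ \phi\ge0,\ \textstyle\inf_t\phi(t,\cdot)\not\equiv0,\ L_p\phi\ge\lambda\phi\},\\
\lambda'_{PE}(p)&=\inf\{\lambda:\ \exists\,\phi\in\cX,\ \inf\phi>0,\ L_p\phi\le\lambda\phi\}.
\end{align*}
\end{definition}

In the nonlocal case, $\phi(\cdot,x)\in W^{1,1}_{\rm loc}$ and the inequalities hold for a.e.\ $t$, for each $x$. For $p=0$ these are the numbers $\lambda_{PL}$, $\lambda_{PE}$, $\lambda'_{PE}$ of \cite{OS2}. When $\cA=\Delta$, inequalities are understood in the sense of distributions and solutions are mild solutions. We set
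\begin{equation}\label{GW}
G(v)=\inf_{p\in\cP}\{\lambda(p)-p\cdot v\},\qquad W=\{v\in\R^N:G(v)\ge0\}.
\end{equation}
We write $\lambda(p;a)$, $G(v;a)$, and so on, when the coefficient has to be specified.

\subsection{Main results}

A function is called {\it strictly positive} if its infimum is positive. A {\it convex body} is a compact convex set with nonempty interior.

\begin{theorem}\label{thm1}
Assume (H3) and let $p\in\cP$.
\begin{itemize}
\item[(a)] (Uniform growth) As $T\to\infty$, $\frac1T\ln(\Psi_p(t,t-T)1)(x)\to\lambda(p)$ uniformly in $(t,x)$.
\item[(b)] (Equality of eigenvalues) $\lambda_{PE}(p)=\lambda(p)=\lambda'_{PE}(p)$. The value of $\lambda_{PE}(p)$ is unchanged if only strictly positive test functions are allowed.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Assume (H3).
\begin{itemize}
\item[(a)] (Persistence) Equation \eqref{main} has a strictly positive bounded entire solution $u^*$ if and only if $\lambda(0)>0$. This solution is unique, and $\|u(t,\cdot)-u^*(t,\cdot)\|\to0$ for every solution $u$ with strictly positive initial value in $X$. If $\lambda(0)<0$, all nonnegative solutions tend to $0$ in $X$.
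\item[(b)] (Spreading set) Let $\lambda(0)>0$. Then $W$ is a convex body. Let $u_0\in C_c(\R^N)$, $u_0\ge0$, $u_0\not\equiv0$, and let $u_{s,y}$ be the solution with $u_{s,y}(s,\cdot)=u_0(\cdot-y)$. For every compact $K\subset{\rm int}\,W$ and every closed $E\subset\R^N\setminus W$,
$$\lim_{t\to\infty}\sup_{x\in y+tK}|u_{s,y}-u^*|(s+t,x)=0,\qquad\lim_{t\to\infty}\sup_{x\in y+tE}u_{s,y}(s+t,x)=0,$$
uniformly in $(s,y)\in\R^{1+N}$.
\item[(c)] (Spreading speed) Let $\lambda(0)>0$ and $|\xi|=1$. Then
$$c^*(\xi):=\inf_{\mu>0,\ \mu\xi\in\cP}\frac{\lambda(\mu\xi)}{\mu}=\max_{v\in W}v\cdot\xi.$$
Suppose that $0\le u(0,\cdot)\in X$ vanishes for $x\cdot\xi\gg1$ and is bounded away from $0$ for $x\cdot\xi\ll-1$. Then, for $c'<c^*(\xi)<c''$,
$$\lim_{t\to\infty}\sup_{x\cdot\xi\le c't}|u-u^*|(t,x)=0,\qquad\lim_{t\to\infty}\sup_{x\cdot\xi\ge c''t}u(t,x)=0.$$
\end{itemize}
\end{theorem}

\begin{corollary}
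Theorems \ref{thm1} and \ref{thm2} hold whenever $a$ belongs to the hull of an element of $\mathcal Q$. In particular, they hold for all space-time almost periodic media and all Penrose media. The function $\lambda$ and the set $W$ are the same for all members of the hull.
\end{corollary}

\begin{proof}
Apply Proposition \ref{examples}. Every orbit is dense in the hull, so the supremum in \eqref{fekete} below is the same for all its members.
\end{proof}

Recurrence and unique ergodicity do not suffice for these conclusions.

\begin{theorem}\label{thm3}
Let $N\ge2$, and let $\cA=\Delta$ or $\kappa$ be even. There is a time independent, Lipschitz, recurrent and almost automorphic function $a$, with uniquely ergodic hull and $1\le a+m_0\le2$, that has the following properties.
\begin{itemize}
\item[(a)] $\lambda_{PE}(p)<\lambda(p)$ for some $p\in\cP$.
\item[(b)] There is a closed ball $B\subset\R^N$ of positive radius such that, for $f=a-u$, every solution with nonnegative, nonzero initial value in $C_c(\R^N)$ satisfies
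$$\liminf_{t\to\infty}\max_{x\in tB}u(t,x)=0,\qquad\limsup_{t\to\infty}\min_{x\in tB}u(t,x)\ge1.$$
\end{itemize}
\end{theorem}

The last theorem determines which sets $W$ occur. We call $a\in\cX$ {\it periodic} if it is invariant under $L\Z^{1+N}$ for some integer $L\ge1$, and {\it limit periodic} if it is a uniform limit of periodic functions.

\begin{theorem}\label{thm4}
Fix $N\ge1$ and the operator $\cA$.
\begin{itemize}
\item[(a)] For every convex $H:\R^N\to\R$ and every compact $\Sigma\subset\cP$, there is a limit periodic $a(t,x)$ with $\lambda(\cdot;a)=H$ on $\Sigma$.
\item[(b)] For every convex body $K$, there is a limit periodic $a(t,x)$ with $\lambda(0;a)>0$ and $W=K$.
\end{itemize}
\end{theorem}

\subsection{Comments on the main results}

\begin{comm}[Known special cases]
For $\cA=\Delta$ and almost periodic $a$, the equality of eigenvalues and the spreading formula are essentially contained in \cite{BN,LS}. For nonlocal dispersal, the equality was proved in \cite{OS1} for limiting almost periodic $a$, and spreading speeds were obtained in the settings of \cite{LZ,RSZ,SZ}. For almost periodic $f$, Theorem \ref{thm2}(a) with the criterion $\lambda_{PE}(0)>0$ is due to \cite{OS2}. For quasicrystals with $N\ge2$, Theorems \ref{thm1} and \ref{thm2} appear to be new for both kinds of dispersal. Unlike almost sure results, they apply to each individual medium and are uniform in the starting point.
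\end{comm}

\begin{comm}[Ideas of the proofs]
We first construct an ergodic process of lineages that realizes the largest growth rate. This step is a form of the Donsker-Varadhan variational principle \cite{DV}. The lineages may live on an exceptional part of the hull. The new point is Lemma \ref{key}: in a tame recurrent medium, a relatively dense set of translations changes the medium only slightly, on average, {\it along these lineages}. Hence nearly optimal lineages start within bounded distance of every point. The lemma rests on a theorem of van Handel \cite{vH}, which extends work of Adams and Nobel \cite{AN} on Vapnik-Chervonenkis classes. No Harnack inequality or smoothing is needed.

Theorems \ref{thm3} and \ref{thm4} use sparse favorable corridors, an idea that goes back to Hedlund \cite{He}; see also \cite{JTY}. Theorem \ref{thm4}(b) is a deterministic analogue of the theorem of H\"aggstr\"om and Meester \cite{HM} on stationary first passage percolation.
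\end{comm}

\begin{comm}[Scope]
We consider only the whole space and translation invariant dispersal. When $\lambda(0)=0$, we assert only that no strictly positive bounded entire solution exists. We do not claim that every non-tame medium behaves as in Theorem \ref{thm3}.
\end{comm}

Section 2 collects preliminary material. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 3 and 4, and Theorems \ref{thm3} and \ref{thm4} in Section 5.

\section{Preliminary}

\subsection{Recurrent and tame functions}

By Birkhoff's recurrence theorem, $a$ is recurrent if and only if every orbit in $\Omega$ is dense, and then every $b\in\Omega$ is recurrent. Define $e_h\in C(\Omega)$ by $e_h(b)=b(h)$. Independence involves finitely many strict inequalities at a time, and the orbit of $a$ is dense. Hence, if $a$ is tame, the family $\{e_h\}$ contains no sequence that is independent on $\Omega$, and every $b\in\Omega$ is tame.

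\begin{proposition}[{\cite[Theorem 1.3]{vH}}]\label{bracket}
Let $\mathcal F$ be a uniformly bounded family of Borel functions on a compact metric space. Suppose that it has a countable subset that is dense for pointwise convergence, and that it contains no independent sequence. For every Borel probability measure $\nu$ and every $\delta>0$, there are finitely many pairs of bounded Borel functions $g_j^-\le g_j^+$ with $\int(g_j^+-g_j^-)d\nu\le\delta$ such that each $g\in\mathcal F$ satisfies $g_j^-\le g\le g_j^+$ everywhere for some $j$.
\end{proposition}

For almost canonical windows, the tameness in the next statement is due to Aujogue \cite{Au}. We use the usual counting argument of Vapnik-Chervonenkis theory.

\begin{proposition}\label{examples}
Every function in the hull of an element of $\mathcal Q$ is recurrent and tame.
\end{proposition}

\begin{proof}
It suffices to treat $a\in\mathcal Q$. Consider the following two properties.
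\begin{itemize}
\item[(i)] For each $\e>0$ there is $C$ such that, for all $k$ and $h_1,\dots,h_k$, the set of vectors $(a(z+h_i))_{i\le k}$ is covered by $Ck^C$ cubes of side $\e$.
\item[(ii)] For all $\e,R>0$ there is an almost periodic $\psi\ge0$ with $\psi(0)=0$ such that $\psi(h)<1$ implies $\sup_{|z|\le R}|a(z+h)-a(z)|<\e$.
\end{itemize}
Property (i) implies tameness, since $k$ independent translates require $2^k$ cubes when $\e<\beta-\alpha$. Property (ii) implies recurrence. Both hold for almost periodic functions, and both are preserved by sums, products, uniform limits and linear substitutions. It remains to check them for \eqref{cut}.

Put $\Phi(z,\theta)=\sum_{(y,y')\in\Gamma}\varphi(z-y){\bf1}_O(y'-\theta)$, so that $g=\Phi(\cdot,0)$. The function $\Phi$ is bounded, $\Gamma$-periodic, and uniformly continuous in $z$, uniformly in $\theta$. Since no $y'$ lies on $\partial O$, we have $\Phi(z,\theta)=g(z)$ for $|z|\le R+1$ and small $\theta$. So (ii) holds with $\psi(h)$ a large multiple of ${\rm dist}((h,0),\Gamma)$.

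Given $z$, reduce $(z,0)$ modulo $\Gamma$ to a point $(\zeta,\theta)$ of a fixed bounded set. Then $g(z+h_i)=\Phi(\zeta+h_i,\theta)$. With an error at most $\e/2$, we may replace $\zeta$ by a point of a finite set that depends only on $\e$ and $g$. For each such point, only $O(k)$ lattice points contribute to these $k$ values as $\theta$ varies. The values are therefore determined by the signs of $O(k)$ polynomials of bounded degree in $\theta\in\R^l$. Such polynomials have $O(k^l)$ sign vectors \cite{PR}. This proves (i).
\end{proof}

\subsection{Feynman-Kac formula and comparison principle}

Let $Y_r$ be the L\'evy process with $Y_0=0$ and $\E e^{p\cdot Y_r}=e^{r(m(p)-m_0)}$. It is a compound Poisson process with jump density $\kappa(-\cdot)$, or a Brownian motion. Since $\kappa$ is positive near $0$, a convolution power of $\kappa$ is bounded below on any given ball. Hence, in both cases,
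\begin{equation}\label{irr}
\inf\{\PP(|Y_\tau-y|<r):1\le\tau\le R,\ |y|\le R\}>0\qquad(r>0,\ R\ge1).
\end{equation}
Put $\gamma_r=(r,Y_r)$. For bounded continuous $c$, let
$$\cE_T(z;c)=\exp\int_0^T\big(m_0+c(z-\gamma_r)\big)dr.$$
Bounded solutions of $\partial_tu=\cA u+cu$ on $[t-T,t]$ satisfy the Feynman-Kac formula
\begin{equation}\label{FK}
u(z)=\E\big[\cE_T(z;c)\,u(z-\gamma_T)\big].
\end{equation}
Sub- and supersolutions satisfy the corresponding inequalities. For the weighted operator $L_p$ one inserts the factor $e^{p\cdot Y_T}$. Applied to differences, \eqref{FK} gives the comparison principle for \eqref{main}. Large constants are supersolutions, so nonnegative solutions are global and bounded. By (H2), for each $M$ there is $c_M>0$ with $f_u\le-c_M$ for $0\le u\le M$.

We omit the coefficient when it is $a$, and define
$$Z^p_T(z)=\E\big[\cE_T(z)e^{p\cdot Y_T}\big]=(\Psi_p(t,t-T)1)(x).$$
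For any $a\in\cX$, the quantity $\sup_zZ_T^p(z)$ is submultiplicative in $T$. Thus
\begin{equation}\label{fekete}
\lambda(p)=\lim_{T\to\infty}\frac1T\ln\sup_zZ_T^p(z)=\inf_{T>0}\frac1T\ln\sup_zZ^p_T(z).
\end{equation}
By H\"older's inequality $\lambda$ is convex. Both $\lambda(p;a)$ and $G(v;a)$ are nondecreasing in $a$ and commute with adding constants to $a$, so they are $1$-Lipschitz in $a$. Finally, $\lambda(p;0)=m(p)$, and $m$ is convex, lower semicontinuous and superlinear. Hence $G$ is a finite concave function.

\section{Uniform growth rates and equality of the principal eigenvalues}

In this section we assume (H3) and prove Theorem \ref{thm1}. We start with the only lemma that uses tameness.

\begin{lemma}\label{key}
Let $b$ be a random element of $\Omega$, let $(\gamma_r)_{r\ge0}$ be any random c\`adl\`ag path in $\R^{1+N}$, and let $\nu$ be a probability measure on $\Omega$. Suppose that, for every bounded Borel function $g$,
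\begin{equation}\label{birk}
\frac1n\int_0^ng(\sigma_{-\gamma_r}b)\,dr\to\int g\,d\nu\quad\text{almost surely}.
\end{equation}
Put $D(h)=\int|e_h-e_0|\,d\nu$. Then, almost surely,
\begin{equation}\label{unif}
\sup_{h\in\R^{1+N}}\Big|\frac1n\int_0^n|b(h-\gamma_r)-b(-\gamma_r)|\,dr-D(h)\Big|\to0.
\end{equation}
Moreover, $S_\e=\{h:D(h)\le\e\}$ is relatively dense for every $\e>0$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{bracket} to $\{e_h\}$; rational $h$ give a countable dense subset. If $g_j^-\le e_h\le g_j^+$, then $|e_h-e_0|$ lies between the two functions $|g_j^--e_0|\pm(g_j^+-g_j^-)$, whose integrals differ by at most $2\delta$. By \eqref{birk} for these finitely many functions, the upper limit in \eqref{unif} is almost surely at most $2\delta$. This proves \eqref{unif}.

Now fix one realization and one $n$ for which the supremum in \eqref{unif} is at most $\e/2$. The set $\{-\gamma_r:r\le n\}$ is bounded and $b$ is recurrent. So, for a relatively dense set of $h$, the integrand in \eqref{unif} is at most $\e/2$ on $[0,n]$. All these $h$ belong to $S_\e$.
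\end{proof}

We return to $\gamma_r=(r,Y_r)$ and introduce the growth rate at velocity $v$ from the worst starting point:
$$U_T(z;v,\eta)=\E\big[\cE_T(z);\ |Y_T-Tv|<\eta T\big],\qquad\uG(v)=\inf_{\eta>0}\liminf_{T\to\infty}\frac1T\ln\inf_zU_T(z;v,\eta).$$

\begin{lemma}\label{velocity}
For every $p\in\cP$ there is $v\in\R^N$ with $\uG(v)\ge\lambda(p)-p\cdot v$.
\end{lemma}

\begin{proof}
{\bf Step 1.} {\it An optimal stationary process.} Let $\Xi$ be the Skorokhod space of paths $\omega:[0,1]\to\R^N$ with $\omega_0=0$. Let $\pi$ be the law of $(Y_r)_{r\le1}$ weighted by $e^{p\cdot Y_1-m(p)+m_0}$; it is a probability measure. On $\Omega\times\Xi$ define the continuous maps
$$F(b,\omega)=m(p)+\int_0^1b(-r,-\omega_r)\,dr,\qquad\Theta(b,\omega)=\sigma_{-(1,\omega_1)}b.$$
Given $b_0\in\Omega$ and $\omega^1,\omega^2,\ldots\in\Xi$, put $b_k=\Theta(b_{k-1},\omega^k)$, and identify $Y$ with the concatenation of the $\omega^k$. Then
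$$\zeta_n(b_0):=Z^p_n(0;b_0)=\int\exp\Big(\sum_{k=1}^nF(b_{k-1},\omega^k)\Big)d\pi^{\otimes n}.$$
The function $\zeta_n$ is continuous, and $\max\zeta_n\ge e^{n\lambda(p)}$ by \eqref{fekete}.

For a probability measure $Q$ on $\Omega\times\Xi$ with first marginal $Q^\Omega$, set
$$J(Q)=\int F\,dQ-{\rm Ent}(Q\,|\,Q^\Omega\otimes\pi).$$
Relative entropy is jointly convex and jointly weakly lower semicontinuous, and its sublevel sets for a fixed reference measure are compact \cite[Lemma 1.4.3]{DE}. In particular, $J$ is concave and upper semicontinuous.

Fix $n$ and let $b_0$ maximize $\zeta_n$. For $k=1,\dots,n$, draw $\omega^k$, given the past, with density
$$q_k(b_{k-1},\omega)=e^{F(b_{k-1},\omega)}\,\frac{\zeta_{n-k}(\Theta(b_{k-1},\omega))}{\zeta_{n-k+1}(b_{k-1})}$$
with respect to $\pi$. Let $Q_{n,k}$ be the law of $(b_{k-1},\omega^k)$. The sum $\sum_k(F-\ln q_k)(b_{k-1},\omega^k)$ telescopes to $\ln\zeta_n(b_0)$. Hence $\sum_kJ(Q_{n,k})\ge n\lambda(p)$, and $Q_n=\frac1n\sum_kQ_{n,k}$ satisfies $J(Q_n)\ge\lambda(p)$. Also, $\Theta_*Q_n$ and $Q_n^\Omega$ differ by at most $2/n$ in total variation.

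Since $F$ is bounded, the second marginals of the $Q_n$ have bounded entropy with respect to $\pi$. So $(Q_n)$ is tight. Any limit point $Q$ satisfies
$$J(Q)\ge\lambda(p),\qquad\Theta_*Q=Q^\Omega.$$
Write $Q=q\,(Q^\Omega\otimes\pi)$, with $q$ Borel and $\int q(b,\cdot)\,d\pi=1$ for every $b$. The entropy is finite, so $\ln q\in L^1(Q)$. As $\cP$ is open, $\int e^{\delta|\omega_1|}d\pi<\infty$ for some $\delta>0$, and the entropy inequality gives $|\omega_1|\in L^1(Q)$.

Consider the Markov chain $(b_{k-1},\omega^k)_{k\ge1}$ in which $\omega^k$ has conditional law $q(b_{k-1},\cdot)\pi$. The measure $Q$ is stationary for it, and is therefore a mixture of ergodic stationary measures (see \cite[Appendix]{Ki}). Passing to a suitable component, we may assume that the chain started from $Q$ is ergodic, that $\ln q$ and $|\omega_1|$ are integrable, and that $\int(F-\ln q)dQ\ge\lambda(p)$. Put $v=\int\omega_1dQ$. By the ergodic theorem, almost surely,
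\begin{equation}\label{lln}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n(F-\ln q)(b_{k-1},\omega^k)\ge\lambda(p),\qquad\frac{Y_n}n\to v.
\end{equation}
For the same reason, \eqref{birk} holds for $b_0$, with $\int g\,d\nu=\int\!\int_0^1g(\sigma_{-(r,\omega_r)}b)\,dr\,dQ(b,\omega)$. Fix $b\in\Omega$ such that \eqref{unif} and \eqref{lln} hold almost surely for the chain started at $b_0=b$.

\medskip
{\bf Step 2.} {\it Growth from a relatively dense set.} Let $\e>0$. Choose $r_0>0$ such that $|b(z)-b(z')|\le\e$ for $|z-z'|\le r_0$. Let $A_n\subset\Xi^n$ be the event on which
$$\sum_{k=1}^n(F-\ln q)(b_{k-1},\omega^k)\ge n(\lambda(p)-\e),\qquad|Y_n-nv|<\e n,$$
$$\int_0^n|b(h-\gamma_r)-b(-\gamma_r)|\,dr\le2\e n\quad\text{for all }h\in S_\e.$$
For large $n$, its probability $\int_{A_n}\prod_kq(b_{k-1},\omega^k)\,d\pi^{\otimes n}$ is at least $1/2$. Therefore, if ${\rm dist}(h,S_\e)<r_0$,
$$\E\big[\cE_n(h;b)e^{p\cdot Y_n};A_n\big]\ge e^{-3\e n}\int_{A_n}e^{\sum_kF(b_{k-1},\omega^k)}d\pi^{\otimes n}\ge\tfrac12e^{n(\lambda(p)-4\e)}.$$
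With $g_\e=\lambda(p)-p\cdot v-(4+|p|)\e$, we obtain for all such $h$
\begin{equation}\label{good}
\E\big[\cE_n(h;b);\ |Y_n-nv|<\e n\big]\ge\tfrac12e^{ng_\e}.
\end{equation}

\medskip
{\bf Step 3.} {\it Growth from every point.} By Lemma \ref{key}, there is an integer $R$ such that every ball of radius $R$ meets $S_\e$. Given $z$, choose $h\in S_\e$ with $z-h=(\tau,y)$, $1\le\tau\le2R+1$ and $|y|\le R$. Let $n=\lfloor T\rfloor-2R-2$, so that $1\le T-n-\tau\le2R+2$. Restrict the expectation to the paths with
$$|Y_\tau-y|<r_0,\qquad|Y_{\tau+n}-Y_\tau-nv|<\e n,\qquad|Y_T-Y_{\tau+n}|<1.$$
By independence of increments, \eqref{irr} and \eqref{good}, there is $c>0$ such that, for all large $T$ and all $z$,
$$\E\big[\cE_T(z;b);\ |Y_T-Tv|<2\e T\big]\ge ce^{Tg_\e}.$$
By recurrence, $a$ is a locally uniform limit of translates of $b$. Dominated convergence gives the same bound for $a$. Let $\e\to0$.
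\end{proof}

\begin{proposition}\label{ldp}
We have $\uG=G$, and $\lambda(p)=\max_v\{G(v)+p\cdot v\}$ for $p\in\cP$. If $K$ is compact, $g<\min_KG$ and $\eta>0$, then for all large $T$,
\begin{equation}\label{U}
U_T(z;v,\eta)\ge e^{gT}\qquad\text{for all }z\in\R^{1+N},\ v\in K.
\end{equation}
\end{proposition}

\begin{proof}
Clearly
\begin{equation}\label{cheb}
Z_T^p(z)\ge e^{T(p\cdot v-\eta|p|)}U_T(z;v,\eta),
\end{equation}
so $\uG\le G\le\lambda(0)$. The lower bound in Cram\'er's theorem for $Y_T/T$ (see \cite{DZ}) gives
\begin{equation}\label{cramer}
\uG(v)\ge\inf_{p\in\R^N}\{m(p)-p\cdot v\}-\|a\|>-\infty.
\end{equation}
Splitting $[0,T]$ at $\theta T$ and prescribing one velocity on each part shows that $\uG$ is concave.

Let $\Lambda(p)=\sup_v\{\uG(v)+p\cdot v\}$ for $p\in\R^N$. By Lemma \ref{velocity} and $\uG\le G$, we have $\Lambda=\lambda$ on $\cP$, and there the supremum is attained. By \eqref{cramer} and convex duality, $\Lambda\ge m-\|a\|$. Consequently, if $\Lambda(p)<\infty$, then
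\begin{equation}\label{edge}
\theta p\in\cP\quad\text{and}\quad\lambda(\theta p)\le\theta\Lambda(p)+(1-\theta)\lambda(0)\qquad(0\le\theta<1).
\end{equation}
Given $v$, let $-p$ be a supergradient of $\uG$ at $v$, so that $\Lambda(p)=\uG(v)+p\cdot v$. Letting $\theta\to1$ in $G(v)\le\lambda(\theta p)-\theta p\cdot v$ gives $G(v)\le\uG(v)$.

To get \eqref{U}, cover $K$ by finitely many balls of radius $\eta/2$ with centers $v_i\in K$, and use $U_T(z;v,\eta)\ge U_T(z;v_i,\eta/2)$ for $v$ in the $i$-th ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) This follows from \eqref{fekete}, \eqref{cheb} and Lemma \ref{velocity}.

(b) Let $\phi$ be a test function for $\lambda$ in the definition of $\lambda_{PE}(p)$. By comparison, there is $x_0$ such that
\begin{equation}\label{test}
0<\inf_s\phi(s,x_0)\le e^{-\lambda T}\|\phi\|\,Z_T^p(t,x_0)\qquad\text{for all }t\in\R,\ T>0.
\end{equation}
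Hence $\lambda_{PE}(p)\le\lambda(p)$. A test function for $\lambda'_{PE}(p)$ satisfies $\|\phi\|\ge e^{-\lambda T}Z_T^p\inf\phi$, so $\lambda(p)\le\lambda'_{PE}(p)$.

Conversely, for $\lambda\in\R$ and $T>0$ put
$$\phi(t,\cdot)=\int_{t-T}^te^{-\lambda(t-s)}\Psi_p(t,s)1\,ds=\int_0^Te^{-\lambda r}Z^p_r(t,\cdot)\,dr.$$
The second expression shows that $\phi\in\cX$ and $\inf\phi>0$. The first gives
$$L_p\phi-\lambda\phi=e^{-\lambda T}Z^p_T-1.$$
By (a), for large $T$ the right side is everywhere positive if $\lambda<\lambda(p)$, and everywhere negative if $\lambda>\lambda(p)$. This proves (b).
\end{proof}

\section{Persistence and spreading}

In this section we prove Theorem \ref{thm2}. We first give two lemmas that do not use (H3).

\begin{lemma}\label{small}
For each $T>0$ there is $\delta_0>0$, depending only on $T$ and on the bounds of $f$ and $f_u$ for $0\le u\le1$, such that every nonnegative solution on $[t-T,t]$ satisfies
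$$u(z)\ge\tfrac12\E\big[\cE_T(z)\min\{u(z-\gamma_T),\delta_0\}\big].$$
\end{lemma}

\begin{proof}
Let $w$ be the solution with value $\min\{u,\delta_0\}$ at time $t-T$. Then $w\le u$ and $w\le\delta_0e^{(m_0+\|a\|)T}$. For small $\delta_0$ we therefore have $f(\cdot,w)\ge a-(\ln2)/T$. Apply \eqref{FK} to $w$ with $c=f(\cdot,w)$.
\end{proof}

\begin{lemma}\label{stable}
Let $0\le u\le M$ and $0<\delta\le w\le M$ be solutions on $[t-T,t]$. Suppose that $u\ge\delta$ on $[t-T,t]\times\bar B_R(x)$, where $R\le\infty$. Then
$$|u-w|(t,x)\le\frac{M^2}\delta e^{-c_M\delta T}+Me^{(m_0+\|a\|)T}\,\PP\Big(\sup_{r\le T}|Y_r|>R\Big).$$
\end{lemma}

\begin{proof}
The difference $u-w$ solves a linear equation with coefficient
$$c=f(\cdot,w)+u\int_0^1f_u(\cdot,w+\theta(u-w))\,d\theta\le f(\cdot,w)-c_Mu\le a.$$
Formula \eqref{FK} for $w$ gives $\E\,\cE_T(z;f(\cdot,w))\le M/\delta$. Now apply \eqref{FK} to $u-w$. On the paths with $\sup_{r\le T}|Y_r|\le R$ use $c\le f(\cdot,w)-c_M\delta$, and on the others use $c\le a$.
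\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) If $\delta\le u^*\le M$ is an entire solution, then \eqref{FK} gives $\delta\le Me^{-c_M\delta T}Z_T^0$, so $\lambda(0)\ge c_M\delta>0$. If $\lambda(0)<0$, extinction follows from $f\le a$.

Let $\lambda(0)>0$. Since $\max G=\lambda(0)$, \eqref{U} provides $T$ with $Z^0_T\ge2$ everywhere. By Lemma \ref{small}, $\inf u(t+T,\cdot)\ge\min\{\inf u(t,\cdot),\delta_0\}$. At intermediate times the infimum drops at most by a fixed factor. So a solution with strictly positive initial value stays in an interval $[\delta,M]$ that does not depend on the initial time. By Lemma \ref{stable} with $R=\infty$, the solutions with value $1$ at time $-n$ form a Cauchy sequence, uniformly on $[-k,\infty)\times\R^N$ for each $k$. The limit is a strictly positive bounded entire solution $u^*$. The same lemma gives uniqueness and attraction.

\medskip
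(b) All constants below are independent of $(s,y)$, so we take $(s,y)=0$. For $p\in\cP$ we have $u_0\le C_pe^{-p\cdot x}$, and therefore
\begin{equation}\label{upper}
u(t,x)\le C_pe^{-p\cdot x}Z_t^p(t,x)\le C_pe^{t(\lambda(p)+o(1))-p\cdot x}.
\end{equation}
There are finitely many $p_i\in\cP$ and $\e>0$ with $\min_i\{\lambda(p_i)-p_i\cdot v\}\le-\e$ on $E$. Indeed, for large $|v|$ one can use small positive and negative multiples of the coordinate vectors, and the rest of $E$ is a compact subset of $\{G<0\}$. This proves the second limit and shows that $W$ is bounded. As $G$ is concave with positive maximum, $W$ is a convex body and ${\rm int}\,W=\{G>0\}$.

Choose a compact neighborhood $K_1$ of $K$ and $\eta>0$ with $K_1+\bar B_\eta\subset\{G>0\}$. By \eqref{U}, fix $T$ such that $U_T(z;v,\eta)\ge2$ for all $z$ and all $v\in K_1+\bar B_\eta$. We claim that, for some $\delta\in(0,\delta_0]$,
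\begin{equation}\label{cone}
u(t,\cdot)\ge\delta\quad\text{on }tK_1+\bar B_{\eta T}\qquad\text{for all }t\ge1.
\end{equation}
For $1\le t\le1+T$ this follows from \eqref{irr} and \eqref{FK}, and this fixes $\delta$. Suppose that it holds at time $t-T$. Let $x=tk+Tk'$ with $k\in K_1$ and $|k'|\le\eta$, and put $v=k+k'$. If $|Y_T-Tv|<\eta T$, then $x-Y_T\in(t-T)k+B_{\eta T}$. Lemma \ref{small} gives $u(t,x)\ge\frac\delta2U_T(z;v,\eta)\ge\delta$. This proves \eqref{cone}.

For fixed $T'$ and $R$ and large $t$, every cylinder $[t-T',t]\times\bar B_R(x)$ with $x\in tK$ lies in the region described by \eqref{cone}. Apply Lemma \ref{stable} with $w=u^*$, decreasing $\delta$ if necessary. Letting $t$, $R$ and $T'$ tend to infinity, in this order, gives the first limit.

\medskip
(c) Put $c_0=\max_Wv\cdot\xi$. By \eqref{GW}, $c_0\le c^*(\xi)$. Since $\max G>0$, the Lagrange multiplier rule for concave programs gives $\ell\ge0$ with $v\cdot\xi+\ell G(v)\le c_0$ for all $v$, and necessarily $\ell>0$. Thus $\Lambda(\xi/\ell)\le c_0/\ell$, and \eqref{edge} yields $c^*(\xi)\le c_0$.

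The bound \eqref{upper} holds for front-like data when $p=\mu\xi$ with $\mu>0$. This gives the second limit. For the first, choose $v\in{\rm int}\,W$ with $v\cdot\xi>c'$. If $x\cdot\xi\le c't$, then $y=x-tv$ satisfies $y\cdot\xi\le-t(v\cdot\xi-c')$. For large $t$ we thus have $u(0,\cdot)\ge u_0(\cdot-y)$, with a fixed $u_0$ as in (b). By the uniformity in (b), $u(t,x)\ge u^*(t,x)-o(1)$, uniformly in such $x$. By (a) and comparison, $u\le u^*+o(1)$ everywhere.
\end{proof}

\section{Nonexistence of spreading speeds and realization of spreading sets}

In this section we prove Theorems \ref{thm3} and \ref{thm4}. Both rest on an estimate for the effect of improving the medium in sparse space-time tubes
$$\cT_v(y,\rho)=\{(t,x):|x-tv-y|\le\rho\}.$$

\subsection{Sparse tubes}

\begin{lemma}\label{tube}
Let $a_-\le a_+$ belong to $\cX$, and let $v\in\R^N$.
\begin{itemize}
\item[(a)] Given $\rho,\e>0$ and a compact $\Sigma\subset\cP$, there is $L$ with the following property. Suppose that $a\in\cX$, $a_-\le a\le a_+$, and $a=a_-$ outside a family of tubes $\cT_v(y,\rho)$ whose centers $y$ are at mutual distance at least $L$. Then
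$$\lambda(p;a)\le\max\{\lambda(p;a_-),\,G(v;a_+)+p\cdot v\}+\e\qquad(p\in\Sigma).$$
\item[(b)] Let $a_+$ be recurrent and tame, and let $g<G(v;a_+)$. There is $\eta>0$, and for each large $T$ there is $\rho$, such that the following holds. If $a\in\cX$ and $a\ge a_+$ on some tube $\cT_v(y,\rho)$, then
\begin{equation}\label{stay}
\E\big[\cE_T(z;a);\ z-\gamma_T\in\cT_v(y,\eta T)\big]\ge e^{gT}\qquad\text{for all }z\in\cT_v(y,\eta T),
\end{equation}
and $G(v;a)\ge g$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The functions $\lambda(\cdot;a)$ in question are convex and locally uniformly bounded, hence equicontinuous on $\Sigma$. It is therefore enough to treat one $p$, with $2\e$ in place of $\e$. Denote the maximum by $\bar\lambda$. Choose $p'\in\cP$ with $\lambda(p';a_+)-p'\cdot v<G(v;a_+)+\e$. The constants $C$ below do not depend on $a$ or on the centers.

Suppose first that there is at most one tube. Put $V=a-a_-$, and let $\Psi$ and $\Psi^-$ be the operators $\Psi_p$ for $a$ and $a_-$. Then $\|\Psi^-(t,s)\|\le Ce^{(\bar\lambda+\e)(t-s)}$. If both $z$ and $z-\gamma_\tau$ lie in the tube, then $|Y_\tau-\tau v|\le2\rho$. Hence
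$$\|V(t)\Psi(t,t-\tau)V(t-\tau)\|\le Ce^{\tau(p-p')\cdot v}\sup_zZ_\tau^{p'}(z;a_+)\le Ce^{(\bar\lambda+\e)\tau}.$$
Two applications of Duhamel's formula give
\begin{align*}
\Psi(t,s)={}&\Psi^-(t,s)+\int_s^t\Psi^-(t,r)V(r)\Psi^-(r,s)\,dr\\
&+\int_s^t\!\!\int_s^r\Psi^-(t,r)V(r)\Psi(r,r')V(r')\Psi^-(r',s)\,dr'dr.
\end{align*}
So $Z^p_T\le C(1+T)^2e^{(\bar\lambda+\e)T}$. Fix $T$ for which this is at most $\frac12e^{(\bar\lambda+2\e)T}$.

In the general case, let $L>2\rho$ and fix $z$. At most one tube can be met by the paths $z-\gamma_r$ with $\sup_{r\le T}|Y_r-rv|<L/2-\rho$. These paths therefore contribute at most $\frac12e^{(\bar\lambda+2\e)T}$ to $Z_T^p(z;a)$. The contribution of the other paths tends to $0$ as $L\to\infty$, uniformly in $z$ and $a$. Now use \eqref{fekete}.

(b) Choose $\eta$ such that $G(\cdot;a_+)>g$ on $\bar B_\eta(v)$. For $z\in\cT_v(y,\eta T)$ put $w=v+(x-tv-y)/T\in\bar B_\eta(v)$. The event $|Y_T-Tw|<\eta T$ implies $z-\gamma_T\in\cT_v(y,\eta T)$. By \eqref{U}, it contributes at least $2e^{gT}$ to $\E\,\cE_T(z;a_+)$ when $T$ is large. For large $\rho$, the paths that leave $\cT_v(y,\rho)$ contribute at most $e^{gT}$. This proves \eqref{stay}. Iterating it, we get $Z^p_{nT}(z;a)\ge e^{nT(g+p\cdot v)-2\eta T|p|}$. Hence $\lambda(p;a)\ge g+p\cdot v$ for all $p\in\cP$.
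\end{proof}

\subsection{A uniquely ergodic medium without a spreading speed}

\begin{proof}[Proof of Theorem \ref{thm3}]
{\bf Step 1.} {\it Choice of constants.} Let ${\bf e}_1,{\bf e}_2$ be the first two coordinate vectors of $\R^N$. Put $\alpha_-=1-m_0$, $\alpha_+=2-m_0$ and $\hat m=m-m_0$. By evenness, $\hat m(p)>0$ for $p\ne0$. So $G(0;\alpha_-)=1$ and $G(0;\alpha_+)=2$. By \eqref{GW} and concavity, $G(c{\bf e}_1;\alpha_+)>0$ for $0\le c<w$, where
$$w=\inf\{(\hat m(p)+2)/p_1:\ p\in\cP,\ p_1>0\}>0.$$
Along a minimizing sequence, $p$ is bounded, while $p_1$ and $\hat m(p)$ stay away from $0$. Since $\max\{\hat m+1,2\}=\hat m+2-\min\{1,\hat m\}$, we can fix $p\in\cP$ and $0<c_1<c_2<w$ with
\begin{equation}\label{gap}
\max\{\lambda(p;\alpha_-),\,2\}<c_1p_1.
\end{equation}

Let $v=c_2{\bf e}_1$. Take $\eta$, $T\ge1$ and $\rho$ from Lemma \ref{tube}(b) for $a_+=\alpha_+$, with $e^{gT}\ge4$. Take $\delta_0$ from Lemma \ref{small}; it works for all $f=a-u$ with $\alpha_-\le a\le\alpha_+$. Fix a nonnegative, nonzero $\bar u_0\in C_c(\R^N)$, and let $\bar u(t,x;a)$ be the solution with this initial value.

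Suppose that $a=\alpha_+$ within distance $\rho$ of a line $y+\R{\bf e}_1$. Let $\theta_j>0$ be the minimum of $\bar u(jT,\cdot;a)$ on $\bar B_{\eta T}(y+jTv)$, $j\ge1$. By Lemma \ref{small} and \eqref{stay}, $\theta_{j+1}\ge2\min\{\theta_j,\delta_0\}$. Thus
\begin{equation}\label{corridor}
\theta_j\ge2\delta_0\quad\text{for all large }j.
\end{equation}
We also note that $Z_t^p$ and $\bar u$ depend continuously on $a$ with values in $[\alpha_-,\alpha_+]$, for locally uniform convergence on both sides. This follows from \eqref{FK}, Duhamel's formula and dominated convergence.

\medskip
{\bf Step 2.} {\it Construction.} Starting from $a_0=\alpha_-$ and $L_0=1$, we construct $L_n\Z^N$-periodic functions $a_n(x)$ with $a_{n-1}\le a_n\le\alpha_+$, points $y_n$, and times $t_n\ge n$ and $t_n'\ge n(1+|y_n|)$. They will satisfy $\lambda(p;a_n)<c_1p_1$ and, for $1\le k\le n$,
\begin{align}
Z^p_{t_k}(x;a_n)&<e^{c_1p_1t_k}&&\text{for }|x|\le wt_k,\label{slow}\\
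\bar u(t_k',\cdot;a_n)&\ge\delta_0&&\text{on }\bar B_{\eta T}(y_k+t_k'v).\label{fast}
\end{align}

Let $s_{n-1}=\frac12(L_0+\dots+L_{n-1})$ and $y_n=(s_{n-1}+jL_{n-1}){\bf e}_2$. Take the integer $j$ so large that \eqref{slow} for $k<n$ survives any change of $a_{n-1}$, within $[\alpha_-,\alpha_+]$, on $\{|x_2|\ge|y_n|-\rho-1\}$.

Let $\chi_\ell:\R^N\to[0,1]$ be the $1$-Lipschitz function that equals $1$ within distance $\rho$ of the segment $y_n+[-\ell,\ell]{\bf e}_1$ and vanishes beyond distance $\rho+1$. Apply \eqref{corridor} to $\alpha_-+\chi_\infty$ to choose $t_n'$. By continuity, there is a finite $\ell$ such that \eqref{fast} holds with $k=n$ for the coefficient $\alpha_-+\chi_\ell$. Set
$$a_n=\max\Big\{a_{n-1},\ \alpha_-+\max_{i\in\Z^N}\chi_\ell(\cdot-L_ni)\Big\},$$
where $L_n\ge2|y_n|$ is a multiple of $4L_{n-1}$. Then \eqref{fast} holds for $k\le n$ by comparison. Each modified region is bounded in space, so it lies in a tube with velocity $0$ and radius $\ell+\rho+1$. By Lemma \ref{tube}(a) with $a_-=a_{n-1}$ and $a_+=\alpha_+$, and by \eqref{gap}, we have $\lambda(p;a_n)<c_1p_1$ if $L_n$ is large. Finally, \eqref{fekete} provides $t_n$.

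Let $a=\lim a_n$. It is $1$-Lipschitz. It satisfies \eqref{fast}, and \eqref{slow} with $\le$, for all $k$.

\medskip
{\bf Step 3.} {\it Recurrence and unique ergodicity.} For $k>n$, the second coordinate of $y_k$ is congruent to $s_n$ modulo $L_n$. Hence
\begin{equation}\label{toeplitz}
a=a_n\quad\text{outside }\{x:{\rm dist}(x_2,s_n+L_n\Z)\le\rho+1\}.
\end{equation}
Since $L_n/2\le s_n\le2L_n/3$, we have $a(x+h)=a(x)$ for $|x|<L_n/3-\rho-1$ and $h\in L_n\Z^N$. So $a$ is recurrent. Any sequence has a subsequence $(h_j)$ along which $\sigma_{h_j}a$ converges and $h_j$ converges modulo $L_n\Z^N$ for every $n$. Then $\lim_i\lim_ja(x+h_j-h_i)=a(x)$, which is almost automorphy.

Let $\Phi$ be a continuous functional on the $1$-Lipschitz functions with values in $[\alpha_-,\alpha_+]$, depending only on their restrictions to a ball $B_R$. By \eqref{toeplitz}, $h\mapsto\Phi(\sigma_ha)$ agrees with a periodic function outside a periodic set of density at most $2(\rho+1+R)/L_n$, for every $n$. Its averages over large cubes therefore converge, uniformly in the position of the cube. Such functionals are dense in $C(\Omega)$, so $\Omega$ is uniquely ergodic.

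\medskip
{\bf Step 4.} {\it Conclusion.} The bounds \eqref{test} and \eqref{upper} hold for any $a\in\cX$. With \eqref{slow} and \eqref{fast} they give
$$\lambda_{PE}(p)\le c_1p_1<c_2p_1\le\lambda(p),$$
which is (a).

Fix $c\in(c_1,c_2)$. Let $B$ be a closed ball centered at $c{\bf e}_1$ on which $|v'|\le w$ and $p\cdot v'>c_1p_1$. By \eqref{upper} and \eqref{slow}, $\max_{t_nB}u(t_n,\cdot)\to0$.

On the other hand, $u(1,\cdot)\ge\theta\bar u_0$ for some $\theta\in(0,1]$, and $\theta\bar u$ is a subsolution. So $u(t_n'+1,\cdot)\ge\theta\delta_0$ on $\bar B_{\eta T}(y_n+t_n'v)$. Let $K_0$ be a closed ball about $0$ on which $G(\cdot;\alpha_-)>0$, and put $\tau_n=c_2t_n'/c$. If the radius of $B$ is small enough, independently of $u$, then for large $n$
$$\tau_nB\subset y_n+t_n'v+(\tau_n-t_n'-1)K_0.$$
Compare with the equation for $f=\alpha_--u$, whose positive state is $1$. Theorem \ref{thm2}(b) gives $\liminf_n\min_{\tau_nB}u(\tau_n,\cdot)\ge1$.
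\end{proof}

\subsection{Every convex body is a spreading set}

\begin{proof}[Proof of Theorem \ref{thm4}]
(a) Put $g(v)=\min_{p\in\Sigma}\{H(p)-p\cdot v\}$. Let $B$ be any closed ball of positive radius that contains the subgradients of $H$ at all points of $\Sigma$. Say that $a$ has property $(P_\beta)$ if
$$\lambda(\cdot;a)\le H\ \text{ on }\Sigma,\qquad G(\cdot;a)\ge g-\beta\ \text{ on }B.$$
The first inequality implies $G(\cdot;a)\le g$ on $\R^N$. A sufficiently negative constant has $(P_\beta)$ for some $\beta>0$. We claim that if a periodic $a$ has $(P_\beta)$, then some periodic $a'$ with $\|a'-a\|\le\beta$ has $(P_{\beta/2})$.

Let $\e=\beta/8$. By concavity and local boundedness of $G$, the functions $G(\cdot;b)-g$ with $\|b-a\|\le\beta$ are equicontinuous on $B$. Choose rational points $v_1,\dots,v_k\in B$ such that, for each of these functions, the minimum over $B$ is within $\e$ of the minimum over the $v_i$. Put $\beta_i=g(v_i)-G(v_i;a)\in[0,\beta]$, and label the points so that $\beta_1\le\dots\le\beta_k$. Define $b_0=a$ and
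$$b_i=(1-\chi_i)b_{i-1}+\chi_i(a+\beta_i).$$
Here $\chi_i\in[0,1]$ is a continuous function of ${\rm dist}(x-tv_i,L_i\Z^N)$, equal to $1$ when this distance is at most $\rho_i$ and to $0$ when it is at least $\rho_i+1$. The $L_i$ are integers. By induction, $b_i$ is periodic and $b_{i-1}\le b_i\le a+\beta_i$.

Apply Lemma \ref{tube} with $a_-=b_{i-1}$ and $a_+=a+\beta_i$, and note that $G(v_i;a_+)=g(v_i)$. Choosing first $\rho_i$ and then $L_i$ large, we obtain
$$G(v_i;b_i)\ge g(v_i)-\e,\qquad\lambda(p;b_i)\le\max\{\lambda(p;b_{i-1}),H(p)\}+\e/k\quad(p\in\Sigma).$$
Thus $a'=b_k-\e$ satisfies $\lambda(\cdot;a')\le H$ on $\Sigma$, $G(\cdot;a')\ge g-3\e$ on $B$, and $\|a'-a\|\le\beta$. This proves the claim.

Iterating the claim gives a uniformly convergent sequence of periodic functions. Its limit $a$ has $(P_0)$. If $p\in\Sigma$ and $v$ is a subgradient of $H$ at $p$, then $g(v)=H(p)-p\cdot v$. Therefore $\lambda(p;a)\ge G(v;a)+p\cdot v\ge H(p)$, and (a) follows.

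(b) Use this construction with $H(p)=\max_{v\in K}p\cdot v$, with $\Sigma\subset\cP$ a sphere centered at $0$, and with $B\supset K$. Then $g>0$ in the interior of $K$, $g=0$ on $\partial K$, and $g<0$ outside $K$. Since $G(\cdot;a)=g$ on $B$ and $G(\cdot;a)\le g$ everywhere, we conclude that $\lambda(0;a)=\max G(\cdot;a)>0$ and $W=K$.
\end{proof}

\end{document}
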